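\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FCP}{\ensuremath{\mathcal F}\textup{-CP}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Color-Independent Guarantees for\\ Generalized Colorful $k$-Center Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In colorful clustering, the opened facilities must cover a prescribed weight of each of $\gamma$ colors. Anegg, Vargas Koch, and Zenklusen reduced this problem, under any down-closed constraint on the facilities, to an auxiliary covering problem. Their reduction loses a factor $O(2^\gamma)$, and they asked whether a dependence on $\gamma$ is necessary.

We show that it is not. For every fixed $\gamma$, we give a randomized polynomial-time reduction to the same problem that loses a factor of $5$. A second reduction loses the optimal factor of $3$ and takes quasi-polynomial time. Both apply to Colorful Matroid Supplier for linear matroids. For Colorful Knapsack Supplier, we give a deterministic polynomial-time $3$-approximation, which improves on the previous ratio of $7$ and is best possible unless $\mathrm P=\mathrm{NP}$.
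\end{abstract}

\section{Introduction}

A clustering that may leave some clients unserved can end up leaving out an entire group. The colorful model of~\cite{BIPV19} prevents this by giving each group its own covering requirement. With one group, it is the classical outlier model~\cite{CKMN01}.

The one-group case is well understood even when the facilities are constrained. Tight $3$-approximations are known for matroid constraints~\cite{HPST19} and, through a general reduction, for knapsack and other constraints~\cite{CN19}. For a constant number of groups, small constant factors are known under a cardinality constraint~\cite{JSS21,AAKZ21}.

The combination of several groups with general facility constraints was first handled by Anegg, Vargas Koch, and Zenklusen~\cite{AVZ22}, building on~\cite{CKMN01,CLLW16,IV21}. They process one color at a time, and the radius doubles with each color. For knapsack constraints they avoid this loss by a separate argument, and they leave open whether it can be avoided in general. Later work considered client priorities~\cite{CS24}, but we know of no improvement to their guarantees. This paper removes the dependence on the number of colors.

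\subsection{Our contributions}

We use the two problems of~\cite{AVZ22}. Write $B_C(S,r)$ for the set of clients within distance $r$ of $S$. Inequalities between vectors are coordinatewise.

\begin{definition}[$\gamma$-Colorful $\mathcal F$-Supplier]
The input is a finite metric $d$ on clients $C$ and facilities $F$, a down-closed family $\mathcal F\subseteq 2^F$, unary encoded weights $w=(w_1,\dots,w_\gamma)\colon C\to\mathbb Z^\gamma_{\ge0}$, and requirements $m\in\mathbb Z_{\ge0}^\gamma$. The task is to minimize $r$ over all $S\in\mathcal F$ with $w(B_C(S,r))\ge m$.
\end{definition}

\begin{definition}[$\mathcal F$-Cover-Promise, \FCP]
The input is a universe $\mathcal U$ with unary encoded weights $w\colon\mathcal U\to\mathbb Z_{\ge0}^\gamma$, a set $H_f\subseteq\mathcal U$ for each $f\in F$, and requirements $m$. The task is to find $S\in\mathcal F$ with $w(\bigcup_{f\in S}H_f)\ge m$. It is promised that there are $S^*\in\mathcal F$ and $u_f\in H_f$ for $f\in S^*$ with $w(\{u_f: f\in S^*\})\ge m$.\footnote{If the sets $H_f$ are required to be distinct, add to each a private element of weight zero.}
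\end{definition}

As in~\cite{AVZ22}, the number $\gamma\ge1$ is fixed, and constants in $O(\cdot)$ may depend on it. We assume that membership in $\mathcal F$ can be tested efficiently. Let $N$ be an upper bound on the input size that exceeds a sufficiently large constant. In particular, $N\ge|C|+|F|+\sum_\ell w_\ell(C)$.

The main theorem of~\cite{AVZ22} turns an efficient algorithm for \FCP{} into an $O(2^\gamma)$-approximation. The best ratio stated there is $8\cdot2^\gamma-9$, which is $23$ for two colors. Under the same hypothesis we prove the following.

\begin{theorem}\label{thm:main}
Suppose that \FCP{} can be solved in (randomized) polynomial time for a class of down-closed families. Then $\gamma$-Colorful $\mathcal F$-Supplier on this class admits
\begin{enumerate}
\item[(a)] a randomized $5$-approximation in polynomial time, and
\item[(b)] a randomized $3$-approximation in time $N^{O(\log^2N)}$.
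\end{enumerate}
\end{theorem}

The factor $3$ is optimal: it is NP-hard to approximate $k$-Supplier within $3-\epsilon$~\cite{HS86}, and this is the special case of one color, full coverage, and a cardinality constraint.

\begin{theorem}\label{thm:matroid}
For linear matroids with a given representation, $\gamma$-Colorful Matroid Supplier admits a randomized $5$-approximation in polynomial time and a randomized $3$-approximation in time $N^{O(\log^2N)}$.
\end{theorem}

For a knapsack constraint we reach the optimal factor in polynomial time. The previous ratio was $7$~\cite[Theorem~6]{AVZ22}.

\begin{theorem}\label{thm:knapsack}
$\gamma$-Colorful Knapsack Supplier admits a deterministic polynomial-time $3$-approximation.
\end{theorem}

The ideal statement would be Theorem~\ref{thm:main} with factor $3$ and polynomial time simultaneously. We do not prove this, and it remains open for linear matroids when $\gamma\ge2$. Part~(b) does rule out NP-hardness of any factor $3+\epsilon$, unless NP has randomized quasi-polynomial algorithms. Note also that our reductions are randomized and have exponents that depend on $\gamma$, whereas the reduction of~\cite{AVZ22} is deterministic.

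Our partitions are built by cutting off balls around random clients, as in the pivot algorithm of~\cite{ACN08}. Each color has a price, and clients are sampled according to their priced weight. A color in which we are close to falling behind the optimum should be expensive, in the spirit of Blackwell's approachability~\cite{Bla56}. The difficulty is that the right prices depend on the unknown optimum and change over time. For~(a), we design moves with enough positive drift that $O(\log N)$ guessed bits track the prices throughout. For~(b), no such drift is available, and we obtain prices from a fixed-point argument of the kind used for market equilibria.

\subsection{Organization of this paper}

Section~\ref{sec:red} defines good partitions and derives Theorem~\ref{thm:main} from a lemma on sampling them. Section~\ref{sec:app} gives the applications, and Section~\ref{sec:constr} proves the lemma. Theorem~\ref{thm:knapsack} is proved in Appendix~\ref{app:knapsack}.

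\section{Reducing to \FCP{} through random partitions}\label{sec:red}

\begin{definition}[good partition]
A partition $\mathcal P$ of $C$ is \emph{$(\alpha,r)$-good for $Z\subseteq F$} if there are a subfamily $\mathcal A\subseteq\mathcal P$ and an injection $h\colon\mathcal A\to Z$ such that $A\subseteq B_C(h(A),\alpha r)$ for all $A\in\mathcal A$, and $w(\bigcup_{A\in\mathcal A}A)\ge w(B_C(Z,r))$.
\end{definition}

An $(L,r)$-partition in the sense of~\cite{AVZ22} is $(L+1,r)$-good for every $Z$ at once. No such partition can give a color-independent guarantee. To see this, place clients at $0,2,\dots,2\gamma$ and facilities at $1,3,\dots,2\gamma-1$ on a line, and let $r=1$. Let $w_\ell$ be the indicator of the two clients next to the $\ell$th facility. Goodness for that facility alone forces these two clients into the same part. Hence there is only one part, and $\alpha\ge2\gamma-1$.

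We therefore ask only that the partition be good for each fixed $Z$ with noticeable probability.

\begin{lemma}\label{lem:part}
There are two randomized polynomial-time algorithms that, given $(C,F,d,w)$ and $r$, output a partition of $C$ such that, for every $Z\subseteq F$,
\begin{enumerate}
\item[(a)] the first output is $(5,r)$-good for $Z$ with probability at least $N^{-O(1)}$, and
\item[(b)] the second output is $(3,r)$-good for $Z$ with probability at least $N^{-O(\log^2N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=5$ for~(a) and $\alpha=3$ for~(b). For each client-facility distance $r$, sample a partition $\mathcal P$ by Lemma~\ref{lem:part}. Form the \FCP{} instance with universe $\mathcal P$, the inherited weights and requirements, and
\[
H_f=\{A\in\mathcal P: A\subseteq B_C(f,\alpha r)\}.
\]
Run the \FCP{} algorithm up to its time bound, and keep the output if it is a valid solution. As the parts are disjoint, such an output is a clustering of radius at most $\alpha r$.

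Let $r$ be the optimal radius and $Z$ an optimal solution. If $\mathcal P$ is $(\alpha,r)$-good for $Z$, then the promise holds with $S^*=h(\mathcal A)\in\mathcal F$ and $u_f=h^{-1}(f)$. We repeat the sampling $N^{O(1)}$ times for~(a) and $N^{O(\log^2N)}$ times for~(b), and return the best solution found. This fails with probability at most $2^{-N}$.
\end{proof}

\section{Applications of the reduction}\label{sec:app}

Since the auxiliary problem is unchanged, the known algorithms for it apply directly.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
By~\cite[Theorem~4]{AVZ22}, which rests on~\cite{CGM92}, \FCP{} can be solved in randomized polynomial time when $\gamma$ is fixed and $\mathcal F$ consists of the independent sets of a linear matroid with a given representation. Apply Theorem~\ref{thm:main}.
\end{proof}

For a knapsack constraint, \FCP{} is solved by dynamic programming~\cite[Section~3.2]{AVZ22}. So Theorem~\ref{thm:main}(a) already improves on the ratio $7$, and Appendix~\ref{app:knapsack} closes the remaining gap.

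\section{Construction of good partitions}\label{sec:constr}

\subsection{The surplus}

Clients of weight zero become singletons and are ignored. Both algorithms maintain the set $R$ of remaining clients and repeatedly cut off a part from it. For $q\in R$, let
\[
\Gamma(q)=\{c\in R: d(q,c)\le2r\}.
\]

The following bookkeeping is used only in the analysis. Fix $Z$, and assign each $c\in B_C(Z,r)$ to some $\phi(c)\in Z$ at distance at most $r$. Each new part is either left unclaimed or \emph{claimed} by a facility of $Z$ that has not claimed before. A client $c\in R\cap B_C(Z,r)$ is \emph{backed} if $\phi(c)$ has not yet claimed a part. Let $X$ be the set of backed clients and $Y=R\setminus X$. The \emph{surplus} is
\[
s=\tfrac12\one+w(\text{clients in claimed parts})+w(X)-w(B_C(Z,r)).
\]
Initially $s=\frac12\one$. Cutting off a part $A$ has one of two effects.
\begin{itemize}
\item If $A$ is unclaimed, we \emph{lose} $w(A\cap X)$.
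\item If $A$ is claimed by $\phi(c)$ with $c\in X$, we \emph{gain} $w(A\cap Y)$. We lose the weight of the \emph{orphans}, the backed clients outside $A$ that are assigned to $\phi(c)$, which move to $Y$. All orphans lie in $\Gamma(c)\cap X$, so there are none if $\Gamma(c)\subseteq A$.
\end{itemize}
The sets $R$ and $X$ only shrink. We write $s>0$ if all coordinates are positive. In that case $\frac12\le s_\ell\le N$, because $s_\ell\in\frac12+\mathbb Z$. Put $\Phi=\prod_\ell s_\ell$.

Suppose that we end with $R=\emptyset$ and $s>0$, and that every claimed part lies within $\alpha r$ of its facility. Then the partition is $(\alpha,r)$-good for $Z$.

Given \emph{prices} $\lambda\in\mathbb R^\gamma_{\ge0}$, we write $p(c)=\lambda\cdot w(c)$. Our processes run in continuous time and make at most $|C|$ moves. They can be simulated in polynomial time with total variation error $2^{-N}$, which we ignore.

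\subsection{Radius $5r$ in polynomial time}

Set $\eta=1/100$, $\varepsilon=\eta/8$, $b=1+\varepsilon/4$, and $\theta=\varepsilon/1024$. Let $\zeta\in(0,\theta]$ be a sufficiently small absolute constant.

\paragraph{The algorithm.}
For given prices, the \emph{process} makes two kinds of moves.
\begin{itemize}
\item For each ordered pair of \emph{seeds} $q\in R$ and $q'\in\Gamma(q)$, possibly equal, a \emph{double move} cuts off $\Gamma(q)\cup\Gamma(q')$ at rate $p(q)p(q')$.
\item For each $q\in R$, a \emph{single move} cuts off $\Gamma(q)$ at rate $\eta\,p(q)\,p(\Gamma(q))$.
\end{itemize}
The algorithm maintains prices $\lambda_1,\dots,\lambda_\gamma$ and a time scale $T$. These are integer powers of $b$ in the range $[(3N)^{-3},(3N)^3]$, initially chosen uniformly at random. A \emph{phase} runs the process for a uniformly random time in $[0,T]$. It then adds to each of the $\gamma+1$ exponents an independent integer, equal to $k$ with probability $2^{-|k|}/3$, and truncates to the range. After $O(\log N)$ phases, the algorithm cuts off arbitrary sets $\Gamma(q)$ until $R$ is empty.

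\paragraph{Claims.}
Let $x(q)=p(\Gamma(q)\cap X)$ and $y(q)=p(\Gamma(q)\cap Y)$.
\begin{enumerate}
\item A double move with a seed $c\in X$ is claimed by $\phi(c)$. So is a set $\Gamma(c)$ with $c\in X$. Neither creates orphans.
\item Consider a single move at $q\in Y$ with $x(q)>0$, and let $c_q$ minimize $x(\cdot)$ over $\Gamma(q)\cap X$. The move is claimed by $\phi(c_q)$ with probability $\min\{1,\,2x(q)/(x(q)+y(q))\}$.
\end{enumerate}
Nothing else is claimed. Every claimed part lies within $r+2r+2r=5r$ of its facility.

Call the state \emph{separated} if no client of $Y$ is within $2r$ of $X$. From then on, every part lies inside $X$ or inside $Y$, the state stays separated, and $s$ does not change. It therefore suffices to reach a separated state with $s>0$.

\paragraph{Drift.}
For $u\in Y$, let $\rho(u)$ be the total rate of claimed double moves whose part contains $u$. At fixed prices, $\rho(u)$ never increases. The \emph{activity}
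\[
M=\sum_{u\in Y}p(u)\rho(u)
\]
is the rate at which double moves gain priced weight. It is a homogeneous cubic polynomial in $\lambda$ with nonnegative coefficients.

Within a phase we keep the following counters, all measured by $p$ and starting at zero.
\begin{itemize}
\item $G$ is the total gain, and $Q$ is the total weight of orphans created.
\item $D$ is the loss from unclaimed parts plus $25Q$.
\item $S$ is a score. A claimed double move scores its gain if that is at most $\theta$. Otherwise the move is \emph{big} and scores twice its gain. A move claimed under Rule~2 scores its gain if that is at most $\theta$. All other moves score zero.
\end{itemize}
A dot denotes the rate of expected increase in the current state.

\begin{lemma}\label{lem:drift}
We have $\dot Q\le M/50$, $\dot D\le2M$, and $\dot S\ge(1+\varepsilon)\dot D+\varepsilon M$.
\end{lemma}

\begin{proof}
Define
\[
I=\sum_{q\in Y}p(q)x(q)y(q),\qquad
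J=\sum_{c\in X}p(c)x(c)y(c)=\sum_{q\in Y}p(q)\sum_{c\in\Gamma(q)\cap X}p(c)x(c).
\]
Double moves with one seed in each of $X$ and $Y$ gain at rate at least $2I$. Those with both seeds in $X$ gain at rate at least $J$. Hence $M\ge2I+J$. A double move with both seeds $q,q'$ in $Y$ loses at most $x(q)+x(q')$, so these moves lose at rate at most $2I$.

Fix $q\in Y$ and abbreviate $x=x(q)$, $y=y(q)$. Single moves at $q$ are claimed at rate $\eta p(q)\min\{x+y,2x\}$. Each of these gains $y$ and creates orphans of weight at most $x(c_q)$. By the choice of $c_q$, summing over $q$ gives $\dot Q\le2\eta J\le M/50$. Single moves at $q$ are unclaimed at rate $\eta p(q)(y-x)^+$, and each of these loses $x$. Thus $\dot D\le2I+\eta I+J/2\le2M$.

If $y\le\theta$, then the score minus the unclaimed loss of the single moves at $q$ grows at rate
\[
\eta p(q)\bigl(\min\{x+y,2x\}\,y-(y-x)^+x\bigr)\ge\eta p(q)xy.
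\]
If $y>\theta$, then every double move with seed $q$ and a backed seed is big. The extra score of these moves has rate at least $2p(q)xy$, which exceeds the unclaimed loss of the single moves at $q$ by at least $\eta p(q)xy$. Summing over $q$ and using $J\le M-2I$, we get
\[
\dot S-\dot D\ge M-2I-\tfrac12J+\eta I\ge\tfrac12(M-2I)+\eta I\ge\tfrac\eta2M=4\varepsilon M.
\]
Since $\dot D\le2M$, the last claim follows.
\end{proof}

The algorithm cannot end a phase at exactly the moment we would like. The next lemma shows that a short delay does little harm.

\begin{lemma}\label{lem:window}
Suppose that $Y=Y_1\cup Y_2$ with $\sum_{u\in Y_1}p(u)\rho(u)\le m_1$ and $p(Y_2)\le m_2$. Run the process for a uniformly random time in $[0,\omega]$. With probability at least $1/2$, the priced loss is at most $16(\omega m_1+m_2)$ and the final activity is at most $8(m_1+m_2/\omega)$.
\end{lemma}

\begin{proof}
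Let $a=\E\int_0^\omega M\,dt$. The clients of $Y_1$ contribute at most $\omega m_1$ to $a$. The other clients contribute their expected weight gained by double moves. This is at most $m_2$ plus the expected weight of new orphans, and the latter is at most $a/50$. Hence $a\le2(\omega m_1+m_2)$. The expected loss is at most $2a$, and the expected final activity is $a/\omega$. Apply Markov's inequality with factor $4$ to each.
\end{proof}

\paragraph{One phase.}
For $s>0$, let $\lambda(s)$ be the vector of powers of $b$ with $1\le\lambda_\ell(s)s_\ell<b$. If the state is not separated, let $\mu$ be its activity at prices $\lambda(s)$. Then $N^{-3}\le\mu\le(3N)^3$. For a separated state, set $\mu=N^{-3}/4$. The potential
\[
\Psi=\Phi\cdot\mu^{-20\zeta}
\]
lies between $N^{-O(1)}$ and $N^{O(1)}$. The algorithm is \emph{calibrated} if $s>0$, the state is not separated, $\lambda=\lambda(s)$, and $1\le T\mu<b$. Primes denote values at the end of a phase.

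\begin{lemma}\label{lem:phase}
For a phase that starts calibrated, there is an event $\mathcal E$ on which
\[
s'\ge s/2,\qquad\mu'\le64\mu/\zeta,\qquad\Xi:=\Psi'/\Psi\ge1+\zeta,
\]
and which satisfies $\E[\Xi\,\one_{\mathcal E}]\ge\zeta^2/64$.
\end{lemma}

\begin{proof}
Think of the process as running forever, independently of the length of the phase. By Lemma~\ref{lem:drift},
\[
W_t=S_t-(1+\varepsilon)D_t-\varepsilon\int_0^tM
\]
is a submartingale. Let $\sigma$ be the first time at which $W\le-\zeta$, or $S\ge\theta$, or $M\le\mu/256$. For $t<\sigma$ we have $\varepsilon t\mu/256<\theta+\zeta\le2\theta$, so $\sigma\le1/(2\mu)\le T/2$. Let $\mathcal N$ be the event $W_\sigma>-\zeta$. Optional stopping gives
\begin{equation}\label{eq:stop}
\E[(S_\sigma+\zeta)\one_{\mathcal N}]\ge\E[W_\sigma+\zeta]\ge\zeta.
\end{equation}

Assume that $\mathcal N$ occurs. No big move happens before time $\sigma$. Put $g=\theta$ if there is a big move at time $\sigma$, and $g=S_\sigma$ otherwise. A big move does not change $D$, and any other move scores at most $\theta$. In both cases,
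\[
g\le G_\sigma,\qquad g\le2\theta,\qquad(1+\varepsilon)D_\sigma\le g+\zeta.
\]
Moreover, if $g<\theta$, then $M_\sigma\le\mu/256$.

Let $\omega=\zeta/\mu$. The phase ends in $[\sigma,\sigma+\omega]$ with probability $\omega/T\ge\zeta/2$, and its end is then uniform in this interval. We apply Lemma~\ref{lem:window} at time $\sigma$ as follows.
\begin{itemize}
\item If $g\ge\theta$, let $Y_2$ be the remaining orphans of this phase, with $m_1=\mu$ and $m_2=Q_\sigma$.
\item If $g<\theta$, let $Y_2=\emptyset$, with $m_1=\mu/256$ and $m_2=0$.
\end{itemize}
Let $\mathcal E$ be the event that $\mathcal N$ occurs, the phase ends in the interval, and the conclusion of Lemma~\ref{lem:window} holds. Given the history up to $\sigma$, on $\mathcal N$, this has probability at least $\zeta/4$.

On $\mathcal E$, the total priced loss $L$ of the phase satisfies
\[
L\le(D_\sigma-24Q_\sigma)+16(\zeta+Q_\sigma)\le\frac g{1+\varepsilon}+17\zeta\le\frac14.
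\]
Let $G_\ell$ and $L_\ell$ be the priced gain and loss of color $\ell$ in the phase. Calibration gives
\[
s'_\ell/s_\ell\ge1+G_\ell/b-L_\ell\ge(1+G_\ell/b)(1-L_\ell).
\]
Therefore $s'\ge\frac34s$ and $\lambda(s')\le2\lambda$. Since $1/b-1/(1+\varepsilon)\ge\varepsilon/2$ and $g\le\varepsilon/512$, we also obtain
\begin{equation}\label{eq:phi}
\Phi'/\Phi\ge(1+G_\sigma/b)(1-L)\ge1+\varepsilon g/4-18\zeta.
\end{equation}

Doubling the prices multiplies the activity by $8$. Hence $\mu'\le64\mu(1+Q_\sigma/\zeta)\le64\mu/\zeta$ if $g\ge\theta$, and $\mu'\le\mu/4$ if $g<\theta$. These bounds also hold if the final state is separated. In the two cases, \eqref{eq:phi} gives respectively
\[
\Xi\ge(1+\varepsilon\theta/4-18\zeta)(\zeta/64)^{20\zeta}
\qquad\text{and}\qquad
\Xi\ge(1-18\zeta)\,4^{20\zeta}.
\]
For sufficiently small $\zeta$, both bounds are at least $1+\zeta$, and $(\zeta/64)^{20\zeta}\ge1/2$. Finally, $G_\sigma\ge S_\sigma/2$, so the first inequality in~\eqref{eq:phi} gives $\Xi\ge(S_\sigma+\zeta)/16$ on $\mathcal E$. With~\eqref{eq:stop}, this yields $\E[\Xi\one_{\mathcal E}]\ge\zeta^2/64$.
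\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:part}(a)]
We may assume that the initial state is not separated. With probability $(\log N)^{-O(1)}$ the algorithm starts calibrated, and we condition on this. Call a phase \emph{successful} if $\mathcal E$ occurs and, after the update of the exponents, the state is separated or the algorithm is calibrated.

On $\mathcal E$ we have $\Phi'/\Phi=\Xi(\mu'/\mu)^{20\zeta}=O(\Xi)$. Together with $s'\ge s/2$, this gives $1/2\le s'_\ell/s_\ell\le O(\Xi)$. Also $\mu'/\mu=O(1)$ and $(\mu/\mu')^{20\zeta}=\Xi\Phi/\Phi'\le2^\gamma\Xi$. Thus recalibration requires changing each exponent by $O(1+\log\Xi)$, which is $O(\log\Xi)$ because $\Xi\ge1+\zeta$. The random update therefore does this with probability at least $\Xi^{-a}$, for a constant $a$. Choose a constant $a'\ge a+1$ with $(1+\zeta)^{a'-a-1}\ge64/\zeta^2$. Then
\[
\E\bigl[\Xi^{a'}\one_{\text{successful}}\bigr]\ge\E\bigl[\Xi^{a'-a}\one_{\mathcal E}\bigr]\ge(1+\zeta)^{a'-a-1}\,\E[\Xi\one_{\mathcal E}]\ge1.
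\]
Track $\Psi^{a'}$ from phase to phase. Set it to zero forever after an unsuccessful phase, and freeze it once a successful phase ends in a separated state. The resulting sequence is a submartingale. Each successful phase multiplies $\Psi$ by at least $1+\zeta$, so after $O(\log N)$ phases the sequence is zero or frozen. It starts at $N^{-O(1)}$ or more and never exceeds $N^{O(1)}$. Hence it is frozen with probability at least $N^{-O(1)}$, and then the state is separated with $s>0$.
\end{proof}

\subsection{Radius $3r$ in quasi-polynomial time}

We now cut off only sets $\Gamma(q)$. Such a set is claimed, by $\phi(q)$, exactly when $q\in X$. Claimed parts lie within $3r$ of their facilities, and there are no orphans. Let $\partial q=\Gamma(q)\cap Y$ for $q\in X$ and $\partial q=\Gamma(q)\cap X$ for $q\in Y$. A move at $q$ changes $s$ by $+w(\partial q)$ in the first case and by $-w(\partial q)$ in the second.

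The algorithm performs $O(\log^2N)$ \emph{rounds} and turns any clients still remaining into singletons. Each round does one of the following, with probability $1/2$ each.
\begin{itemize}
\item Make a move at a uniformly random $q\in R$.
\item Draw $\nu$ uniformly from $\{0,N^{-2},2N^{-2},\dots,1\}^\gamma$. Give each client $c\in R$ a Poisson clock of rate $\nu\cdot w(c)$. During one unit of time, make a move at every client whose clock rings while it is still in $R$.
\end{itemize}

For a color $k$ with $w_k(R)>0$, let $j_k$ be the least integer with $w_k(\Gamma(v))\le2^{j_k}$ for all $v\in R$. Let $V_k$ be the nonempty set of $v\in R$ with $w_k(\Gamma(v))>2^{j_k-1}$.

\begin{lemma}\label{lem:round}
There are constants $\vartheta,a>0$ with the following property. If $s>0$ and $R\neq\emptyset$, then with probability at least $N^{-O(1)}$ a round achieves one of the following:
\begin{enumerate}
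\item[(i)] $s'>0$ and $\Phi'\ge(1+\vartheta)\Phi$;
\item[(ii)] $s'\ge s/2$, and at least an $a$-fraction of some $V_k$ is removed.
\end{enumerate}
\end{lemma}

\begin{proof}
Colors with $w_\ell(R)=0$ keep their surplus. We drop them, and at the end take the worst constants over all smaller values of $\gamma$. Set
\[
K=400\gamma^3,\quad H_0=16\gamma K,\quad\epsilon=1/H_0,\quad U=8\gamma H_0^2,\quad a=\frac{\epsilon}{16\gamma(1+U)}.
\]
Let $\xi>0$ be sufficiently small in terms of these constants, and put $\vartheta=\xi/K$. Throughout, $R$, $\Gamma$, and $\partial$ refer to the start of the round.

If $w_\ell(\partial q)\ge\vartheta s_\ell$ for some $q\in X$ and some $\ell$, then the move at $q$ achieves~(i). So assume that there is no such $q$. We first analyze clocks that are biased toward $X$, and remove the bias at the end.

\emph{Biased clocks.} For $\lambda$ in the simplex $\{\lambda\ge0:\lambda\cdot s=1\}$, define
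\[
\delta(q)=p(\partial q),\qquad u(q)=\delta(q)/\vartheta,\qquad\chi(q)=\frac{u(q)}{1+u(q)}.
\]
By assumption, $u\le1$ on $X$. Let $t>0$ be the largest number such that
\[
t\,p(\Gamma(v))\le\epsilon\quad\text{for all }v\in R,\qquad H:=t\sum_{q\in R}p(q)u(q)\chi(q)\le H_0.
\]
Use the clock rates $\pi=tp(1+\chi)$ on $X$ and $\pi=tp(1-\chi)$ on $Y$. They depend continuously on $\lambda$, and $\pi(\Gamma(v))\le2\epsilon$ for all $v$. Let $g=s'-s$.

\emph{Mean.} For $c\in\Gamma(q)$, let $\beta_{qc}=\beta_{cq}$ be the expected time during which both $q$ and $c$ remain. Then $\beta_{qc}\ge1-4\epsilon\ge1/2$, and $c$ is removed by a move at $q$ with probability $\pi(q)\beta_{qc}$. Hence
\begin{equation}\label{eq:mean}
\begin{aligned}
\E[\lambda\cdot g]&=\sum_{q\in X}\sum_{c\in\partial q}\beta_{qc}\bigl(\pi(q)p(c)-\pi(c)p(q)\bigr)\\
&=\sum_{q\in X}\sum_{c\in\partial q}\beta_{qc}\,t\,p(q)p(c)\bigl(\chi(q)+\chi(c)\bigr)\ \ge\ \vartheta H/2.
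\end{aligned}
\end{equation}

\emph{Variance.} Fix a color $\ell$. Consider the expected future change of $\lambda_\ell s_\ell$ as a function of the time and the remaining set. Let $\iota(c)$ be the supremum, over all times and all subsets of $R$, of the absolute change in this function caused by deleting $c$. A move at $v$ makes the Doob martingale of $\lambda_\ell g_\ell$ jump by at most
\[
\Lambda(v):=\delta(v)+\sum_{c\in\Gamma(v)}\iota(c).
\]
Thus $\operatorname{Var}(\lambda_\ell g_\ell)\le\|\Lambda\|^2$, where $\|f\|^2=\sum_v\pi(v)f(v)^2$.

Run the process with and without $c$, using the same clocks. The two runs agree until $c$ is removed. If $c$ is removed by a move at another client $q$, the remaining sets coincide afterwards. The outcomes then differ by at most $p(c)$ if $q\in\partial c$, and not at all otherwise. If the clock of $c$ rings first, the expected outcomes differ by at most $\Lambda(c)$. Therefore
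\[
\iota(c)\le p(c)\pi(\partial c)+\pi(c)\Lambda(c)\le2tp(c)\delta(c)+\pi(c)\Lambda(c).
\]
With $(\mathsf Af)(v)=\sum_{c\in\Gamma(v)}f(c)$, this gives $\Lambda\le\delta+\mathsf A(2tp\delta)+\mathsf A(\pi\Lambda)$.

For $f\ge0$ and $0\le z\le2tp$, we have
\[
\|\mathsf A(zf)\|^2\le4\epsilon^2\sum_cz(c)f(c)^2
\qquad\text{and}\qquad
\|\mathsf Af\|^2\le2\epsilon\Bigl(\sum_cf(c)\Bigr)^2.
\]
The first bound follows from Cauchy--Schwarz, and the second from $\mathsf Af\le\sum_cf(c)$. Both use $z(\Gamma(v)),\pi(\Gamma(v))\le2\epsilon$. Now $\chi\ge u/2$ where $u\le1$, and $\chi\ge1/2$ where $u>1$. On $Y$ we have $\pi u^2=tpu\chi$. Consequently,
\begin{align*}
\|\delta\|^2&\le4\vartheta^2H,&\|\mathsf A(2tp\delta\one_{u\le1})\|^2&\le16\epsilon^2\vartheta^2H,\\
\|\mathsf A(\pi\Lambda)\|&\le2\epsilon\|\Lambda\|,&\|\mathsf A(2tp\delta\one_{u>1})\|^2&\le32\epsilon\vartheta^2H^2\le32\vartheta^2H.
\end{align*}
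The triangle inequality yields $\|\Lambda\|\le10\vartheta\sqrt H$. Put $\Sigma=\vartheta(K+H/2)/\gamma$. As $(K+H/2)^2\ge2KH$, we conclude that
\begin{equation}\label{eq:var}
\operatorname{Var}(\lambda_\ell g_\ell)\le100\vartheta^2H\le\Sigma^2/(8\gamma).
\end{equation}

\emph{Choice of prices.} The functions $e_\ell(\lambda)=\lambda_\ell(\E g_\ell+\xi s_\ell)-\Sigma$ are continuous. Their sum is nonnegative by~\eqref{eq:mean}, and $e_\ell<0$ when $\lambda_\ell=0$. The KKM lemma~\cite{KKM29} states that closed subsets $C_1,\dots,C_\gamma$ of the simplex have a common point if every $\lambda$ lies in some $C_\ell$ with $\lambda_\ell>0$. Applied to $C_\ell=\{e_\ell\ge0\}$, it gives prices, all positive, with
\begin{equation}\label{eq:kkm}
\E g_\ell\ge\Sigma/\lambda_\ell-\xi s_\ell\qquad\text{for all }\ell.
\end{equation}
Fix these prices. There are two cases.

\emph{Case 1: $\Sigma\ge8\gamma\xi\lambda_ks_k$ for some $k$.} By~\eqref{eq:var}, \eqref{eq:kkm}, and Chebyshev's inequality, with probability at least $1/2$ we have $g_\ell\ge\Sigma/(2\lambda_\ell)-\xi s_\ell$ for all $\ell$. Then $s'>0$ and $\Phi'/\Phi\ge(1-\xi)^{\gamma-1}(1+3\gamma\xi)\ge1+\xi$, which is~(i).

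\emph{Case 2: $\Sigma<8\gamma\xi\lambda_\ell s_\ell$ for all $\ell$.} Summing over $\ell$ gives $H<H_0$. By the maximality of $t$, some $v$ has $tp(\Gamma(v))=\epsilon$, so some color $k$ has $t\lambda_kw_k(\Gamma(v))\ge\epsilon/\gamma$. Thus $tp(\Gamma(v'))\ge\epsilon/(2\gamma)$ for every $v'\in V_k$. The clients with $u>U$ have total $tp$-weight at most $2H_0/U=\epsilon/(4\gamma)$, and all others have $\pi\ge tp/(1+U)$. Hence $\pi(\Gamma(v'))\ge4a$, and $v'$ is removed with probability at least $2a$. It follows that, with probability at least $a$, at least an $a$-fraction of $V_k$ is removed.

In this case $\E g_\ell\ge-\xi s_\ell$, and $g_\ell$ has standard deviation at most $\Sigma/\lambda_\ell\le8\gamma\xi s_\ell$. So $s'\ge s/2$ fails with probability at most $\gamma(32\gamma\xi)^2\le a/2$. Thus~(ii) holds with probability at least $a/2$.

\emph{Removing the bias.} The likelihood ratio of Poisson clocks with rates $\pi$ against clocks with rates $tp$ has, under the latter, second moment
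\[
\exp\Bigl(\sum_c\frac{(\pi(c)-tp(c))^2}{tp(c)}\Bigr)=\exp\Bigl(t\sum_cp(c)\chi(c)^2\Bigr)\le e^{H_0}.
\]
By Cauchy--Schwarz, (i) or~(ii) holds with probability at least $e^{-H_0}a^2/4$ under the rates $tp=(t\lambda)\cdot w$. Every color is present in $R$, so $t\lambda\in[0,1]^\gamma$. Rounding $t\lambda$ to the grid changes the clock rates by at most $1/N$ in total, and hence changes any probability by at most $1/N$. The algorithm picks this grid point with probability $N^{-O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:part}(b)]
Suppose that every round achieves~(i) or~(ii). Each $j_k$ is nonincreasing and takes $O(\log N)$ values, and $V_k$ only shrinks while $j_k$ is constant. So there are $O(\log^2N)$ rounds of type~(ii). Each of them divides $\Phi$ by at most $2^\gamma$, and $2^{-\gamma}\le\Phi\le N^\gamma$. So there are also $O(\log^2N)$ rounds of type~(i). Thus $R$ becomes empty within $O(\log^2N)$ rounds, with $s>0$. By Lemma~\ref{lem:round}, this happens with probability at least $N^{-O(\log^2N)}$.
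\end{proof}

\begin{thebibliography}{CKMN01}
\bibitem[AAKZ21]{AAKZ21} G.~Anegg, H.~Angelidakis, A.~Kurpisz, and R.~Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. \emph{Math. Program.}, 2021.
\bibitem[ACN08]{ACN08} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM} 55(5), 2008.
\bibitem[AVZ22]{AVZ22} G.~Anegg, L.~Vargas Koch, and R.~Zenklusen. Techniques for generalized colorful $k$-center problems. \emph{ESA}, 2022. Numbering follows arXiv:2207.02609.
\bibitem[BIPV19]{BIPV19} S.~Bandyapadhyay, T.~Inamdar, S.~Pai, and K.~Varadarajan. A constant approximation for colorful $k$-center. \emph{ESA}, 2019.
\bibitem[Bla56]{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1956.
\bibitem[CGM92]{CGM92} P.~Camerini, G.~Galbiati, and F.~Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms} 13(2), 1992.
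\bibitem[CKMN01]{CKMN01} M.~Charikar, S.~Khuller, D.~Mount, and G.~Narasimhan. Algorithms for facility location problems with outliers. \emph{SODA}, 2001.
\bibitem[CLLW16]{CLLW16} D.~Chen, J.~Li, H.~Liang, and H.~Wang. Matroid and knapsack center problems. \emph{Algorithmica} 75(1), 2016.
\bibitem[CN19]{CN19} D.~Chakrabarty and M.~Negahbani. Generalized center problems with outliers. \emph{ACM Trans. Algorithms} 15(3), 2019.
\bibitem[CS24]{CS24} C.~Chekuri and J.~Song. Colorful priority $k$-supplier. arXiv:2406.14984, 2024.
\bibitem[HPST19]{HPST19} D.~Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh. A lottery model for center-type problems with outliers. \emph{ACM Trans. Algorithms} 15(3), 2019.
\bibitem[HS86]{HS86} D.~Hochbaum and D.~Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM} 33(3), 1986.
\bibitem[IV21]{IV21} T.~Inamdar and K.~Varadarajan. Non-uniform $k$-center and greedy clustering. arXiv:2111.06362, 2021.
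\bibitem[JSS21]{JSS21} X.~Jia, K.~Sheth, and O.~Svensson. Fair colorful $k$-center clustering. \emph{Math. Program.}, 2021.
\bibitem[KKM29]{KKM29} B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz. Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe. \emph{Fund. Math.} 14, 1929.
\end{thebibliography}

\appendix
\section{A $3$-approximation algorithm for Colorful Knapsack Supplier}\label{app:knapsack}

Here $\mathcal F$ consists of the sets whose cost $\kappa\colon F\to\mathbb R_{\ge0}$ is within a given budget. We keep the four stages of~\cite[Appendix~B]{AVZ22}, which extend those of~\cite{JSS21}. The new point is in the first stage. We allow replacement by any nearby facility and then prune, so that nearby facilities have nearly equal costs. The dense regions then become entire connected components, and no extra radius is needed to separate them.

Let $Z$ be an optimal solution, and guess its radius $r$. We maintain clients $C'$, facilities $F'$, a partial solution $S$, and, for the analysis, a set $Z'\subseteq F'$. Initially these are $C$, $F$, $\emptyset$, and $Z$. Write $B(\cdot)=B_{C'}(\cdot,r)$. Two facilities of $F'$, possibly equal, \emph{touch} if their balls intersect. Let $B^+(f)$ be the union of the balls of all facilities touching $f$, so that $B^+(f)\subseteq B_C(f,3r)$. To \emph{open} $f$ is to add it to $S$ and delete $B^+(f)$ from $C'$. Deleting clients or facilities only shrinks the touching relation and the sets $B^+(f)\setminus B(f)$.

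\subsection{Saving cost}

A \emph{swap} consists of a facility $g$ and a set $P$ of one or two members of $Z'$ that touch $g$. It saves $\kappa(P)-\kappa(g)$. Repeat $4\gamma$ times: guess a swap of largest saving, open $g$, and remove $P$ from $Z'$. Let $\sigma$ be the last saving. If at some point no saving is positive, stop and set $\sigma=0$. The savings are nonincreasing. So every remaining swap saves at most $\sigma$, and
\begin{equation}\label{eq:cost}
\kappa(S)+\kappa(Z')\le\kappa(Z)-4\gamma\sigma.
\end{equation}
Moreover, $w(C\setminus C')+w(B(Z'))\ge m$ still holds.

Now delete from $F'$, simultaneously, all $f$ that touch some $g$ with $\kappa(f)>\kappa(g)+\sigma$. No member of $Z'$ is deleted. Call $f$ \emph{expensive} if $\kappa(f)>2\sigma$. From now on the following hold.
\begin{enumerate}
\item[(P1)] The costs of touching facilities differ by at most $\sigma$.
\item[(P2)] If $f\in Z'$ is expensive, then $B^+(f)\cap B(f')=\emptyset$ for every other $f'\in Z'$.
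\end{enumerate}
Indeed, if (P2) failed, some $g$ would touch both $f$ and $f'$. By (P1), this swap would save $\kappa(f)+\kappa(f')-\kappa(g)\ge\kappa(f)-\sigma>\sigma$.

\subsection{Gaining coverage}

For each color $\ell$ in turn, repeat $3\gamma$ times: guess an expensive $f\in Z'$ that maximizes $w_\ell(B^+(f)\setminus B(f))$, open it, and remove it from $Z'$. Let $\tau_\ell$ be the last maximum, or $0$ if the expensive members of $Z'$ run out. This preserves~\eqref{eq:cost}. By (P2), the gained clients are not covered by $Z'$, so
\begin{equation}\label{eq:cover}
w(C\setminus C')+w(B(Z'))\ge m+3\gamma\tau.
\end{equation}
Delete all expensive facilities that violate the following property. Again, none of them is in $Z'$.
\begin{enumerate}
\item[(P3)] Every expensive $f\in F'$ satisfies $w(B^+(f)\setminus B(f))\le\tau$.
\end{enumerate}

\subsection{The dense part}

From here on, $C'$ and $F'$ stay fixed, and we ignore facilities with empty balls. Call a connected component of the touching graph \emph{dense} if it is a clique.

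\begin{lemma}\label{lem:dense}
If $\kappa(f)>4\sigma$ and $w_\ell(B(f))>2\tau_\ell$ for some $\ell$, then the component of $f$ is dense.
\end{lemma}

\begin{proof}
Let $g$ touch $f$, and let $g'$ touch $g$. Both are expensive by (P1). Since $B(f)\subseteq B^+(g)$ and $B(g)\subseteq B^+(g')$, property (P3) gives
\[
w_\ell(B(f)\setminus B(g))\le\tau_\ell,\qquad w_\ell(B(f)\setminus B(g'))\le2\tau_\ell.
\]
By the second bound, $g'$ touches $f$. So the component consists of the facilities touching $f$. By the first bound, any two of these share a client of $B(f)$.
\end{proof}

Split $Z'$ into the set $Z_1$ of its members in dense components and the rest $Z_2$. Guess $m^1=w(B(Z_1))$ and $m^2=w(B(Z_2))$. Different components cover disjoint sets of clients, so $m^1+m^2=w(B(Z'))$. The cheapest facility of a dense component covers all clients of that component within $3r$. A dynamic program over weight vectors finds a cheapest collection of dense components of total weight at least $m^1$. We add their cheapest facilities to $S$, at a cost of at most $\kappa(Z_1)$.

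\subsection{The sparse part}

We treat the other components, and the clients in their balls, by the rounding of~\cite{HPST19,BIPV19}. Solve
\[
\min\Bigl\{\sum_f\kappa(f)y_f:\ x_c\le\sum_{f:\,c\in B(f)}y_f\ \ \forall c,\quad\sum_cx_cw(c)\ge m^2,\quad0\le x,y\le1\Bigr\}.
\]
Its value is at most $\kappa(Z_2)$. Repeatedly pick an unassigned client $q$ with the largest $x_q$, and assign to it the set $D_q$ of unassigned clients that share a ball with $q$. Let $f_q$ be the cheapest facility whose ball contains $q$. Then $D_q\subseteq B^+(f_q)$. No ball contains two picked clients, and $x_q\ge x_c$ for all $c\in D_q$. Hence $z_q=x_q$ is a solution of cost at most $\kappa(Z_2)$ to
\[
\min\Bigl\{\sum_q\kappa(f_q)z_q:\ \sum_qz_qw(D_q)\ge m^2,\quad0\le z\le1\Bigr\}.
\]
Take an optimal vertex $z$, which has at most $\gamma$ fractional coordinates. Add $f_q$ to $S$ if $z_q=1$, or if $z_q$ is fractional and $\kappa(f_q)\le4\sigma$.

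\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
The last step costs at most $\kappa(Z_2)+4\gamma\sigma$. By~\eqref{eq:cost}, the final set $S$ therefore has $\kappa(S)\le\kappa(Z)$.

If $z_q$ is fractional and $f_q$ is not added, then $\kappa(f_q)>4\sigma$. Lemma~\ref{lem:dense} gives $w(B(f_q))\le2\tau$, and (P3) then gives $w(D_q)\le3\tau$. So the last step covers weight at least $m^2-3\gamma\tau$ within radius $3r$. The deleted clients, the clients of dense components, and those of the other components form disjoint sets. By~\eqref{eq:cover}, we get $w(B_C(S,3r))\ge m$.

We guessed one radius, $O(\gamma^2)$ facilities, and two weight vectors. Trying all possibilities and returning the best feasible solution takes polynomial time.
\end{proof}

\end{document}
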